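\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{thma}{Main Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\title{Calabi-Yau Threefolds Filling Six Lines\\ of the Tip of the Hodge Plot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every pair $(h^{1,1},h^{1,2})$ with $1\le h^{1,2}\le 6$, Euler characteristic at least $6$ and height at most $30$ belongs to a smooth projective Calabi-Yau threefold. In particular, there are one-parameter families with every Picard number from $4$ to $29$. The main tool is a deformation of the period map of the self fibre product of a rational elliptic surface. It splits the singular fibres in a prescribed way and destroys the product structure.
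\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Schoen} Schoen studies the fibre product over $\P^1$ of two rational elliptic surfaces. If the two surfaces have no singular fibre over a common point, this is a Calabi-Yau threefold with Hodge numbers $(19,19)$. If fibres of types $I_n$ and $I_m$ lie over the same point, the product has $nm$ nodes there, which can often be resolved projectively. The resolution has positive Euler characteristic and few moduli, but its Picard number is large.

\medskip\noindent
Threefolds for which both Hodge numbers are small are harder to find. Call $h^{1,1}+h^{1,2}$ the \emph{height}, and call the set of pairs of height at most $30$ the \emph{tip} of the Hodge plot. Bini and Favale \cite{BF} observe that many sites of the tip are empty. They occupy three of them with free quotients of hypersurfaces in products of del Pezzo surfaces, following Braun, Candelas and Davies \cite{BCD}. Later examples are collected in \cite{CCM}. The quotients in \cite{BF} all have negative Euler characteristic. On the positive side, the plot in \cite{CCM} is drawn by assuming that mirrors exist.

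\medskip\noindent
In this paper we prove that along six consecutive lines of the positive side the gaps can be filled.

\begin{thma}
Let $1\le b\le 6$ and $b+2\le a\le 30-b$, with $(a,b)\neq(3,1),(4,1)$. Then there is a smooth projective Calabi-Yau threefold $X$ with finite fundamental group, fibred over $\P^1$ in abelian surfaces, such that
$$h^{1,1}(X)=a,\qquad h^{1,2}(X)=b.$$
\end{thma}

\noindent This accounts for $130$ pairs. The pair $(4,1)$ is realized by the mirror of the Braun--Candelas--Davies manifold \cite{BCD,BCO}. Hence \emph{every} site of the tip with $\chi\ge 6$ and $1\le h^{1,2}\le 6$ is occupied. We also obtain $33$ pairs with $h^{1,2}\geq7$, and a three-generation manifold with Hodge numbers $(5,2)$ and fundamental group $\Z_6$. We do not fill the whole tip; Section \ref{list} says what is left.

\medskip\noindent
Some of these pairs were known, for instance from fibre products \cite{Schoen,KK} and from Siegel modular threefolds \cite{FS}. To our knowledge, none of the six lines was known to be full. Threefolds of small height fibred in abelian surfaces appear in the work of Gross and Popescu \cite{GP}. Quotients of Schoen's threefold by torsion sections appear in that of Bouchard and Donagi \cite{BD}. Our smooth models come from Mumford's construction \cite{Mumford}.

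\medskip\noindent
The new ingredient is Theorem \ref{split}. Let $R$ be a semistable rational elliptic surface. At a fibre $I_n$, the monodromy of $R\times_{\P^1}R$ is described by a $2\times 2$ matrix. We write this matrix as a sum of semipositive ones and place the summands at distinct nearby points. The period map follows this deformation if three equations hold, and their linear parts can be computed. Constructing a threefold with given Hodge numbers thus becomes a problem about sums of triples of integers. We solve it in Section \ref{new}, and we prove Theorem \ref{split} in Section \ref{proof}.

\section{Preliminaries}

A Calabi-Yau threefold is a smooth complex projective threefold $X$ with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. If $\chi(X)\ne0$, then $\pi_1(X)$ is finite by the Beauville--Bogomolov decomposition.

\medskip\noindent
A \emph{semistable family} is a holomorphic family of polarized abelian surfaces over $\P^1\setminus\Sigma$, with non-trivial unipotent monodromy at each point of the finite set $\Sigma$. We write $V$ for the local system of first homology groups and $\F$ for the canonical extension of the Hodge bundle. We write $\rho$ for the dimension of the space of monodromy invariant alternating forms on $V_\Q$.

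\medskip\noindent
At $t\in\Sigma$ the family degenerates to a semi-abelian surface. The dimension of its torus is the \emph{rank} of $t$. Let $L$ be the cocharacter lattice of this torus. The orders of vanishing of the periods form a sublattice $Y\subset L$ of finite index $d_t$, and the polarization gives a positive definite form $Q$ on $L_\R$. Concretely, suppose that near $t$ the fibres are $\C^2/(\Z^2+\Omega\Z^2)$, where
$$\Omega(\zeta)=\frac{\log\zeta}{2\pi i}\,M+\text{holomorphic}.$$
Suppose also that the polarization is given by a diagonal matrix $D$, so that $D\Omega$ is symmetric with positive definite imaginary part. Then
\begin{equation}\label{data}
L=\Z^2\cap M\R^2,\qquad Y=M\Z^2,\qquad Q(Mm,v)=m^TDv .
\end{equation}

\noindent We use Mumford's construction in the following form; see \cite{Mumford}, \cite[\S 3]{Ku}, and also \cite{AN,EGS}. Here $\mathcal L$ is the pull-back of the Poincar\'e bundle along the graph of the polarization.

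\begin{thm}[Mumford]\label{mumford}
Let $\mathcal T$ be a $Y$-invariant unimodular triangulation of $L_\R$ with vertex set $L$. Suppose that, for some $Y$-periodic $\psi:L\to\Q$, the piecewise affine interpolation of $Q(v,v)+\psi(v)$ is strictly convex with respect to $\mathcal T$. Then the family extends over a disc around $t$ to a proper map $\pi$ with smooth total space, such that:
\begin{itemize}
\item the central fibre is reduced with normal crossings, and it is stratified by semi-abelian orbits indexed by the cells of $\mathcal T/Y$;
\item the relative canonical bundle is $\pi^*\det\F$;
\item a power of $\mathcal L$ extends to a relatively ample line bundle.
\end{itemize}
\end{thm}

\begin{deff}
A point $t\in\Sigma$ is \emph{good} if it has rank one, or if it has rank two and no vector of a $Q$-orthogonal $\Z$-basis of $L$ lies in $Y$.
\end{deff}

\begin{lem}\label{triang}
At a good point, $\mathcal T$ and $\psi$ as in Theorem \ref{mumford} exist.
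\end{lem}

\begin{proof}
The choice $\psi=0$ gives the Delaunay decomposition of $Q$. This is a unimodular triangulation, unless the rank is two and the cells are the rectangles spanned by a $Q$-orthogonal basis $e_1,e_2$ of $L$. In that case a small periodic $\psi$ preserves strict convexity across the sides of the rectangles. It breaks every rectangle along a diagonal provided that
$$\psi(v)+\psi(v+e_1+e_2)\ne\psi(v+e_1)+\psi(v+e_2)\qquad\text{for all }v\in L/Y.$$
As $e_1,e_2\notin Y$, the condition at $v$ holds for the indicator function of $v+Y$. So a general $\psi$ satisfies all these finitely many conditions.
\end{proof}

\begin{thm}\label{hodge}
Consider a semistable family with $\F\simeq\O(1)^{\oplus2}$ and only good points. Let $\Sigma_i$ be the set of points of rank $i$. Then the family has a compactification $\pi:X\to\P^1$ which is a Calabi-Yau threefold, with
$$h^{1,2}(X)=\rho-7+|\Sigma_2|+\sum_{t\in\Sigma_1}d_t,\qquad h^{1,1}(X)-h^{1,2}(X)=\sum_{t\in\Sigma_2}d_t .$$
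\end{thm}

\begin{proof}
Glue in the models given by Theorem \ref{mumford} and Lemma \ref{triang}. The compact manifold $X$ so obtained has a relatively ample line bundle, so it is projective. Its canonical bundle is $\pi^*(\omega_{\P^1}\otimes\det\F)\simeq\O_X$. By \cite[Theorem 2.6]{Kollar} we have $R^i\pi_*\O_X\simeq\Lambda^i\F^\vee$. For $i=0,1,2$ these sheaves are $\O$, $\O(-1)^{\oplus2}$ and $\O(-2)$. The Leray spectral sequence gives $H^1(\O_X)=H^2(\O_X)=0$.

Only the zero-dimensional strata of the fibres contribute to $\chi(X)$. Over $t\in\Sigma_2$ they correspond to the $2d_t$ triangles of $\mathcal T/Y$, and there are no others. This proves the second formula.

The fibre over $t\in\Sigma$ has $d_t$ components. So, in the Decomposition Theorem \cite{BBD} for $\pi$, the summand supported at $t$ has dimension $d_t-1$ in degree $4$. By duality it has the same dimension in degree $2$. If $j$ is the inclusion of $\P^1\setminus\Sigma$, it follows that
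$$b_2(X)=1+h^1(\P^1,j_*V_\Q^\vee)+\rho+\sum_{t\in\Sigma}(d_t-1).$$
The sheaf $j_*V_\Q^\vee$ has no $H^0$ because $b_1(X)=0$, and no $H^2$ by duality. Its Euler characteristic is $8-|\Sigma_1|-2|\Sigma_2|$. Hence
$$h^{1,1}(X)=\rho-7+|\Sigma_2|+\sum_{t\in\Sigma}d_t,$$
which gives the first formula.
\end{proof}

\noindent From now on we write $b=h^{1,2}$ and $e=h^{1,1}-h^{1,2}=\chi/2$. For given $b$, the range of the Main Theorem is $2\le e\le 30-2b$, with $e\geq4$ if $b=1$.

\section{Numerical Conditions}

Fix an integer $N\ge1$ and set $D=\operatorname{diag}(1,N)$. We identify a triple $(x,y,u)$ with the matrix
$$M=\begin{pmatrix}x&Nu\\u&y\end{pmatrix},\qquad \Delta(M):=\det M=xy-Nu^2.$$
These are exactly the matrices such that $DM$ is symmetric.

\begin{deff}\label{allowed}
A triple of integers with $x,y\ge0$ is \emph{allowed} if $\Delta=0$ and $\gcd(x,y,u)=1$, or if $\Delta>0$ and one of the following holds:
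\begin{itemize}
\item[(a)] $x,y\ge2$ and $N\Delta^2>xy$;
\item[(b)] $x$ and $y$ are even;
\item[(c)] $N$ is prime and $x,y$ are quadratic non-residues modulo $N$.
\end{itemize}
\end{deff}

\begin{lem}\label{good}
If $M$ is allowed, a point with the data \eqref{data} is good. It has rank one and $d_t=1$ if $\Delta=0$. It has rank two and $d_t=\Delta$ if $\Delta>0$.
\end{lem}

\begin{proof}
Only goodness for $\Delta>0$ needs an argument. Suppose that $e_1=Mm$ belongs to a $Q$-orthogonal basis of $\Z^2$. Then $m=(p,q)$ is primitive, and $Q(e_1,e_1)$ generates the group $Q(e_1,\Z^2)=p\Z+Nq\Z$. Therefore
\begin{equation}\label{bad}
xp^2+2Nupq+Nyq^2=g,\qquad g:=\gcd(p,N).
\end{equation}
Assume (a). If $q=0$ then $x=1$, and if $p=0$ then $y=1$; so $pq\neq0$. Completing the square in the two possible ways gives $N\Delta q^2\le xg$ and $\Delta p^2\le yg$. Since $p^2\ge g^2$, we get $N\Delta^2\le xy$, a contradiction. Under (b), the left side of \eqref{bad} is divisible by $2g$. Under (c), we get $xp^2\equiv1 \pmod N$ if $g=1$, and $yq^2\equiv 1\pmod N$ if $g=N$. Both are impossible.
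\end{proof}

\noindent Let $R\to\P^1$ be a rational elliptic surface with section, whose singular fibres are $I_{n_1},\dots,I_{n_r}$. Fix also a triple of integers $\Theta$ with $x,y>0$ and $\Delta(\Theta)=1$.

\begin{deff}
A \emph{splitting} of $R$ is a choice, for each $i$, of a decomposition of $n_i\Theta$ as a sum of allowed triples. It is \emph{admissible} if all the summands together span $\Q^3$, and still do so after any two summands of the same fibre are removed.
\end{deff}

\noindent Call the image of a triple in $\Q^3/\Q\Theta\simeq\Q^2$ its \emph{direction}. The summands of any untouched fibre add up to a multiple of $\Theta$. So admissibility means that two non-parallel directions remain after each removal.

\begin{thm}\label{split}
Let $M_1,\dots,M_s$ be the summands of an admissible splitting. Then there is a Calabi-Yau threefold, fibred over $\P^1$ in abelian surfaces, with
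$$b=s-6,\qquad e=\sum_{j=1}^s\Delta(M_j).$$
\end{thm}

\noindent We apply this to the six semistable rational elliptic surfaces with four singular fibres \cite{Beauville}. We name them after their fibres:
$$R_{9111},\quad R_{8211},\quad R_{6321},\quad R_{5511},\quad R_{4422},\quad R_{3333}.$$

\section{Known Constructions}\label{known}

We first put fibre products and their quotients in the framework of Theorem \ref{hodge}. This gives six of the pairs we need.

\medskip\noindent
Let $R,R'$ be semistable rational elliptic surfaces with different sets of singular points. Let $P,P'$ be sections of the same order $\ell$, and let $G$ be the group generated by $(P,P')$. Consider the family $(E\times E')/G$, where $E,E'$ are the fibres. Up to isogeny it is a sum of two non-isomorphic irreducible variations, each with Hodge bundle $\O(1)$. Thus $\F\simeq\O(1)^{\oplus2}$ and $\rho=2$. For $\ell=1$ and general surfaces, Theorem \ref{hodge} returns Schoen's numbers $(19,19)$.

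\medskip\noindent
Suppose that only one surface is singular at $t$, with fibre $I_n$, and that its section meets the $k$-th component. Then $t$ has rank one and $d_t=\gcd(n,k)$.

Suppose instead that the fibres are $I_n$ and $I_m$, met in the components $k$ and $k'$. We call $t$ a point of type $(n,m)$. Let $G_0\subset G$ consist of the elements that meet both identity components. Then
$$[L:\Z^2]=|G_0|,\qquad Y=n\Z\oplus m\Z+\Z(k,k'),\qquad d_t=nm|G_0|^2/\ell .$$
The form $Q$ is diagonal. We weight the polarizations of the two factors so that its two entries differ at every such point. Then $t$ is good in each of the following cases.
\begin{itemize}
\item[(i)] $G_0$ is trivial and there is a prime which, for every vector of $Y$, divides either both coordinates or neither. Indeed, the only orthogonal basis of $L=\Z^2$ is the standard one, up to signs and order.
\item[(ii)] $|G_0|=2$. Indeed, $L=\Z^2+\Z(\frac12,\frac12)$ is rhombic and not square, so it has no orthogonal basis.
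\end{itemize}

\subsection{$R_{6321}$ and $R_{5511}$ with $\ell=6$ and $\ell=5$}\label{q56}

On these surfaces the torsion section generates every component group, so $d_t=1$ at all points of rank one. Take two copies of the same surface. Identify the bases so that two prescribed pairs of singular points coincide and no others do. Then $|\Sigma_1|=4$ and $|\Sigma_2|=2$, so $b=1$.
$$\begin{array}{c|ccccc}
\ell&6&6&6&6&5\\
\text{types}&(6,2),(2,6)&(6,2),(3,6)&(6,3),(3,6)&(6,6),(3,1)&(5,5),(5,5)\\\hline
e&2+2&2+3&3+3&6+2&5+5
\end{array}$$
The type $(3,1)$ falls under (ii), and all the others under (i).

\medskip\noindent
With a single common point, of type $(6,3)$, we get Hodge numbers $(5,2)$ and $\chi=6$. Here $G$ meets the torus trivially at every singular point. So $X$ is a free quotient of the model of $E\times E'$ built from the same triangulations. That model is simply connected, since it has a section and its vanishing cycles generate $H_1(E\times E',\Z)$. Hence $\pi_1(X)\simeq\Z_6$.

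\subsection{An example with $\ell=2$}\label{q2}

Take the sections $(0,0)$ of
$$R:\ y^2=x\big(x^2+(t^2+4t+2)x+1\big),$$
$$R':\ y^2=x\big(x^2+2(t^2+t+1)x+3t^2+2t+1\big).$$
Up to constants, the discriminants are $t(t+4)(t+2)^2$ and $t^3(t+2)(3t^2+2t+1)^2$. The point $\infty$ has type $(8,4)$ and $(k,k')=(4,2)$, so it falls under (i). The points $0$ and $-2$ have types $(1,3)$ and $(2,1)$, and fall under (ii). The three remaining singular points have rank one and $d_t=1$. Hence $b=1$ and $e=16+6+4=26$.

\section{New Examples}\label{new}

In Sections \ref{s55} and \ref{sdiag} we take $\Theta=(1,1,0)$, so the direction of a triple is $(x-y,u)$. A \emph{block} is a list of allowed triples with $\sum u=0$. If $\sum x\le n$ and $\sum y\le n$, we complete it to a decomposition of $n\Theta$ with copies of $(1,0,0)$ and $(0,1,0)$. The result has $2n-\delta$ summands, where
$$\delta=\sum(x+y-1)$$
is the \emph{weight} of the block. Fibres for which no block is named receive the empty block. Since $\sum n_i=12$, Theorem \ref{split} gives $b=18-\sum\delta$.

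We abbreviate $(x,y,u)$ as $xy^{0}$, $xy^{+}$, $xy^{-}$, $xy^{++}$, $xy^{--}$ for $u=0,1,-1,2,-2$. For example, $41^{--}$ is $(4,1,-2)$. In these two sections every triple with $\Delta>0$ satisfies (a) or (b) of Definition \ref{allowed}.

\subsection{$R_{5511}$ with $\Theta=(1,1,0)$}\label{s55}

The following blocks fit in a fibre $I_5$. The number in brackets is $\sum\Delta$.
$$\begin{array}{c|c|l}
N&\delta&\text{blocks}\\\hline\hline
1&2&11^+11^-\,[0]\\
&4&11^+11^+11^-11^-\,[0],\quad 11^+22^-\,[3]\\
&5&11^+11^-22^0\,[4],\quad 11^+23^-\,[5]\\
&6&11^+11^+11^-22^-\,[3],\quad 22^+22^-\,[6],\quad 11^+24^-\,[7],\quad 11^+33^-\,[8]\\
&7&11^+11^+33^{--}\,[5],\quad 11^+22^-22^0\,[7],\quad 22^+23^-\,[8],\\
&&11^+11^-33^0\,[9],\quad 11^+34^-\,[11]\\
&8&14^{++}41^{--}\,[0],\quad 23^+32^-\,[10],\quad 22^+33^-\,[11],\quad 11^+44^-\,[15]\\\hline
2&4&12^+21^-\,[0]\\
&5&12^+22^-\,[2]\\
&6&22^+22^-\,[4]\\
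&7&12^+21^-22^0\,[4],\quad 22^+23^-\,[6],\quad 12^+33^-\,[7]\\
&8&23^+32^-\,[8],\quad 22^+33^-\,[9],\quad 12^+43^-\,[10]\\\hline
3&6&13^+31^-\,[0],\quad 13^+22^-\,[1],\quad 22^+22^-\,[2]\\
&7&13^+32^-\,[3],\quad 22^+23^-\,[4]\\
&8&13^+42^-\,[5],\quad 23^+32^-\,[6],\quad 22^+33^-\,[7]\\\hline
4&6&22^+22^-\,[0]\\
&7&22^+23^-\,[2]\\
&8&14^+41^-\,[0],\quad 23^+32^-\,[4],\quad 22^+33^-\,[5]
\end{array}$$

\noindent Put two blocks with the same $N$, possibly equal, at the two fibres $I_5$. After any removal, one block and one pair $(1,0,0),(0,1,0)$ over a fibre $I_1$ are untouched. So the splitting is admissible. It has $b=18-\delta-\delta'$, and $e$ is the sum of the two brackets. In particular, the following values of $e$ occur.

\begin{center}
\begin{tabular}{c|l|l|l|l}
$b$&$N=1$&$N=2$&$N=3$&$N=4$\\\hline\hline
2&15, 21, 22, 25, 26&16--20&10--14&4, 5, 8, 9\\
3&5, 15--24&12--14&8--11&2, 6, 7\\
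4&3, 12--22&10, 11&5--9&4\\
5&8, 10--20&&3--6&2\\
6&6, 9--16, 18&8&2--4&\\\hline
7&5, 7--14&4, 6&&\\
8&3, 6--11&4&&\\
9&4, 5, 7--9, 11&2&&\\
10&3, 6--8&&&\\
11&4, 5&&&\\
12&3&&&
\end{tabular}
\end{center}

\subsection{Other surfaces with $\Theta=(1,1,0)$}\label{sdiag}

On $R_{6321}$ the following splittings have seven summands, so $b=1$.
$$\begin{array}{c|l|l|l|c}
N&I_6&I_3&I_2&e\\\hline\hline
1&14^{++}52^{--}&11^+22^-&22^0&13\\
1&24^{++}42^{--}&11^+22^-&22^0&15\\
1&24^{++}42^{--}&33^0&11^+11^-&17\\
1&24^+42^-&11^+22^-&22^0&21\\
1&23^+43^-&11^+22^-&22^0&23\\
1&23^+43^-&33^0&11^+11^-&25\\\hline
2&42^+24^-&12^+21^-&22^0&16\\
2&33^+33^-&12^+21^-&22^0&18\\
2&22^+44^-&12^+21^-&22^0&20\\
2&21^+45^-&12^+21^-&22^0&22
\end{array}$$
In each row exactly three fibres are split, counting $I_1$. Each is split in two, and the three directions are pairwise non-parallel. So all the rows are admissible.

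\medskip\noindent
We need six more splittings. Semicolons separate the fibres, which are listed in decreasing order.
$$\begin{array}{c|l|c|c}
R&\text{blocks, }N=1&b&e\\\hline\hline
R_{6321}&22^+43^-;\ \ 33^0;\ \ 11^+11^-&2&23\\
R_{8211}&44^{++}44^{--};\ \ 11^+11^-&2&24\\
R_{6321}&41^{++}11^-11^-;\ \ 11^+22^-;\ \ 22^0&5&7\\
R_{9111}&25^+41^{--}11^+11^+11^-&5&9\\
R_{9111}&24^+41^{--}11^+11^+11^-&6&7\\
R_{9111}&35^+22^-11^+11^-&6&17
\end{array}$$
Each has at least three summands with $u\neq0$, and at least three with direction $\pm(1,0)$. So each is admissible.

\subsection{$N=5$ with $\Theta=(3,2,1)$}\label{s5}

Now $\Theta$ is itself allowed, by (c). The direction of a triple is $(x-3u,y-2u)$. We use the following decompositions into two summands.
$$\begin{array}{c|l|c|c}
&&\sum\Delta&\text{direction}\\\hline\hline
S&2\Theta=(1,0,0)+(5,4,2)&0&\pm(1,0)\\
A&3\Theta=(0,1,0)+(9,5,3)&0&\pm(0,1)\\
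A'&3\Theta=(5,1,1)+(4,5,2)&0&\pm(2,-1)\\
B&3\Theta=(2,3,1)+(7,3,2)&2&\pm(1,-1)\\
C&3\Theta=(4,2,1)+(5,4,2)&3&\pm(1,0)\\
F&6\Theta=(2,4,1)+(16,8,5)&6&\pm(1,-2)\\
F'&6\Theta=(5,1,1)+(13,11,5)&18&\pm(2,-1)
\end{array}$$
The summands of $B$ satisfy (c). The other summands with $\Delta>0$ satisfy (a) or (b), and so does the single triple $3\Theta$. The column of directions shows that the splittings below are admissible.
$$\begin{array}{c|l|c|c}
R&\text{splitting}&b&e\\\hline\hline
R_{6321}&F;\ A;\ S;\ \Theta&1&7\\
R_{6321}&F;\ B;\ S;\ \Theta&1&9\\
R_{6321}&F';\ A;\ S;\ \Theta&1&19\\
R_{3333}&3\Theta;\ A;\ A';\ B&1&11\\
R_{3333}&3\Theta;\ A;\ A';\ C&1&12\\
R_{3333}&3\Theta;\ A;\ B;\ C&1&14\\\hline
R_{3333}&A;\ A;\ A';\ B&2&2\\
R_{3333}&A;\ A;\ A';\ C&2&3\\
R_{3333}&A;\ A';\ C;\ C&2&6\\
R_{3333}&A;\ B;\ B;\ C&2&7\\\hline
R_{6321}&A+A';\ B;\ S;\ \Theta&3&3\\
R_{6321}&A+A';\ C;\ S;\ \Theta&3&4\\
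R_{8211}&A+A'+S;\ S;\ \Theta;\ \Theta&4&2
\end{array}$$

\subsection{$N=3$ with $\Theta=(2,2,1)$}\label{s3}

The direction of a triple is $(x-2u,y-2u)$. The decompositions of $2\Theta$
$$S_1=(1,0,0)+(3,4,2),\quad S_2=(0,1,0)+(4,3,2),\quad S_3=(3,1,1)+(1,3,1)$$
have $\sum\Delta=0$ and directions $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. We obtain four more admissible splittings, in which all summands with $\Delta>0$ satisfy (a) or (b).
$$\begin{array}{c|l|c|c}
R&\text{splitting}&b&e\\\hline\hline
R_{4422}&4\Theta;\ (1,0,0)+(7,8,4);\ S_2;\ S_3&1&24\\
R_{8211}&(1,0,0)+(2,3,1)+(13,13,7);\ S_3;\ \Theta;\ \Theta&1&27\\
R_{6321}&(1,0,0)+(11,12,6);\ (2,3,1)+(4,3,2);\ S_3;\ \Theta&1&28\\
R_{9111}&\Theta+\Theta+S_1+S_3+(1,0,0)+(1,3,1)+(4,3,2);\ \Theta;\ \Theta;\ \Theta&6&5
\end{array}$$

\section{On the Splitting of the Singular Fibres}\label{proof}

Fix an admissible splitting $n_i\Theta=\sum_{j\in J_i}M_j$, where the $J_i$ partition $\{1,\dots,s\}$. Let $\mathcal S\simeq\C^3$ be the space of complex triples. Let $H$ be the local system of first homology groups of the fibres $E$ of $R$, and let $\lambda\simeq\O(1)$ be the Hodge bundle of $R$. We polarize $E\times E$, whose homology is $V=H\otimes\Z^2$, by the integral positive definite symmetric matrix $D\Theta^{-1}$.

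\medskip\noindent
Choose disjoint discs $U_i$ around the singular points, with coordinates $\zeta$ satisfying $|\zeta|<1/4$, such that $E=\C^*/\zeta^{n_i\Z}$ over $U_i$. Let $\alpha,\beta$ be the cycles with periods $1$ and $\tau=n_i\log\zeta/2\pi i$. We use the basis of $V$ given by $\alpha\otimes m$ and $\beta\otimes\Theta m$, with $m$ in the standard basis of $\Z^2$. In this basis the polarization is $D$ and the period matrix is $\tau\Theta$. More generally, a Lagrangian plane transverse to $\alpha\otimes\C^2$ has the form
$$\{\beta\otimes\Theta m-\alpha\otimes\Omega m\ :\ m\in\C^2\},\qquad\Omega\in\mathcal S.$$

\noindent For small $w\in\C^s$ define on $U_i$
$$\Omega_w(\zeta)=\frac1{2\pi i}\sum_{j\in J_i}M_j\log(\zeta-w_j).$$
Then $\Omega_0=\tau\Theta$. On a fixed annulus near the boundary of $U_i$, the difference
\begin{equation}\label{glue}
\Omega_w-\Omega_0=\frac1{2\pi i}\sum_{j\in J_i}M_j\log\Big(1-\frac{w_j}\zeta\Big)
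\end{equation}
is single-valued. So the vectors $\alpha\otimes m$ and $\beta\otimes\Theta m-\alpha\otimes\Omega_wm$ give a single-valued frame of $V\otimes\O$ on the annulus, in which the alternating form is constant. We use these frames to extend $V\otimes\O$ across the discs.

This gives symplectic vector bundles $\mathcal V_w$ on $\P^1$, depending holomorphically on $w$. Let $\mathcal P_w\to\P^1$ be the bundle of Lagrangian planes in $\mathcal V_w$. The function $h=\Omega-\Omega_w$ is a holomorphic fibre coordinate on $\mathcal P_w$ over the whole of $U_i$. The Hodge filtration of $E\times E$ is a section $\sigma_0$ of $\mathcal P_0$, given by $h=0$ on each disc.

\begin{lem}\label{obstruction}
There are arbitrarily small $w$, with $w_j\ne w_k$ for distinct $j,k$ in the same $J_i$, such that $\mathcal P_w$ has a holomorphic section $\sigma_w$. These sections tend to $\sigma_0$ as $w\to0$.
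\end{lem}

\begin{proof}
The normal bundle of $\sigma_0$ is the symmetric square of the dual of the Hodge bundle of $E\times E$, that is,
$$\mathcal N=\lambda^{-2}\otimes\mathcal S\simeq\O(-2)\otimes\mathcal S.$$
So $H^0(\mathcal N)=0$ and $H^1(\mathcal N)\simeq\mathcal S$. We apply the deformation theory of compact submanifolds in a family \cite{Kodaira,Namba}. It gives a holomorphic germ $\mathrm{ob}:(\C^s,0)\to H^1(\mathcal N)$ such that $\sigma_0$ extends to a holomorphic family of sections over $\mathrm{ob}^{-1}(0)$. The differential of $\mathrm{ob}$ at $0$ is the Kodaira--Spencer map of $\mathcal P_w$, restricted to $\sigma_0$ and projected to $\mathcal N$.

By \eqref{glue}, this differential is represented, up to sign, by the \v Cech cocycle whose value on the $i$-th annulus is
$$\frac{1}{2\pi i\,\zeta}\ \frac{\partial}{\partial\tau}\otimes\sum_{j\in J_i}w_jM_j .$$
Here $\partial/\partial\tau$ generates $\lambda^{-2}$ on all of $U_i$. By Serre duality, the class of the cocycle is computed by pairing it with a nowhere vanishing section of $\lambda^2\otimes\omega_{\P^1}\simeq\O$ and summing the residues. Therefore
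$$d\,\mathrm{ob}(w)=\sum_ic_i\sum_{j\in J_i}w_jM_j,\qquad\text{with all }c_i\ne0.$$

The $M_j$ span $\mathcal S$, so $\mathrm{ob}$ is a submersion. Thus $\mathrm{ob}^{-1}(0)$ is a smooth germ with tangent space $\ker d\,\mathrm{ob}$. Let $j\neq k$ lie in the same $J_i$. By admissibility the other summands still span $\mathcal S$, so $w_j$ and $w_k$ can be prescribed arbitrarily in $\ker d\,\mathrm{ob}$. Hence $w_j-w_k$ does not vanish identically on $\mathrm{ob}^{-1}(0)$. A general point of this germ has the required property.
\end{proof}

\noindent For such a $w$, let $V_w$ be the following local system. Outside the discs it is $V$. On $U_i\setminus\{w_j\}_{j\in J_i}$ it has the basis above, and its monodromy around $w_j$ fixes $\alpha\otimes m$ and acts by
\begin{equation}\label{mono}
\beta\otimes\Theta m\longmapsto\beta\otimes\Theta m+\alpha\otimes M_jm .
\end{equation}
These transformations commute and preserve the polarization. Their product over $J_i$ is the monodromy of $V$ along the boundary of $U_i$. So $V_w$ is well defined, and $\mathcal V_w$ is its canonical extension by construction.

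\begin{lem}\label{positive}
For $w$ small enough, $(V_w,\sigma_w)$ defines a semistable family with $\F\simeq\O(1)^{\oplus2}$. Its degeneration data at $w_j$ are given by \eqref{data} with $M=M_j$.
\end{lem}

\begin{proof}
We must check the positivity condition of Riemann. On the compact complement of the discs it holds because $\sigma_w$ is close to $\sigma_0$. On $U_i$ the period matrix is $\Omega=\Omega_w+h$, with $h$ holomorphic and uniformly small. Each $DM_j$ is positive semidefinite, and $|\zeta-w_j|\le1/2$. Hence
$$\operatorname{Im}D\Omega=-\frac1{2\pi}\sum_{j\in J_i}\log|\zeta-w_j|\,DM_j+\operatorname{Im}Dh\ \ge\ \frac{\log2}{2\pi}\,n_iD\Theta+\operatorname{Im}Dh\ >\ 0 .$$
So we obtain a family of polarized abelian surfaces. The form of $\Omega$ near $w_j$ gives the degeneration data. Finally, $\F$ is the subbundle of $\mathcal V_w$ defined by $\sigma_w$. It is a small deformation of the rigid bundle $\O(1)^{\oplus2}$, hence isomorphic to it.
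\end{proof}

\begin{lem}\label{rho}
This family has $\rho=1$.
\end{lem}

\begin{proof}
Loops outside the discs act on $H\otimes\Z^2$ through the monodromy group of $R$, which is Zariski dense in $SL_2$. So an invariant alternating form is the tensor product of the form on $H$ with a symmetric form on $\Q^2$. Such a form vanishes on $\alpha\otimes\Q^2$ and on $\beta\otimes\Q^2$. It is determined by the matrix $D'$ defined by
$$\langle\alpha\otimes v,\ \beta\otimes\Theta m\rangle=m^TD'v.$$
Invariance under \eqref{mono} says that $D'M_j$ is symmetric. As the $M_j$ span, $D'M$ is symmetric for every triple $M$. Taking $M=(1,0,0)$ and $M=(0,1,0)$ shows that $D'$ is diagonal. Taking $M=(0,0,1)$ then shows that it is a multiple of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take the family given by Lemmas \ref{obstruction} and \ref{positive}. By Lemma \ref{good}, its $s$ singular points are good. Those of rank one have $d_t=1$, and those of rank two have $d_t=\Delta(M_j)$. By Lemma \ref{rho} and Theorem \ref{hodge} we get $b=1-7+s$ and $e=\sum\Delta(M_j)$.
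\end{proof}

\section{List of the Threefolds Obtained}\label{list}

The table collects the values of $e=h^{1,1}-h^{1,2}$, according to the section in which they are constructed.

\begin{center}
\small
\begin{tabular}{|c|p{1.6cm}|p{2.6cm}|p{2cm}|p{1.7cm}|p{1.4cm}|c|}\hline
$h^{1,2}$&\ref{q56}, \ref{q2}&\ref{s55}&\ref{sdiag}&\ref{s5}&\ref{s3}&Total\\\hline\hline
1&4, 5, 6, 8, 10, 26&&13, 15--18, 20--23, 25&7, 9, 11, 12, 14, 19&24, 27, 28&4--28\\\hline
2&&4, 5, 8--22, 25, 26&23, 24&2, 3, 6, 7&&2--26\\\hline
3&&2, 5--24&&3, 4&&2--24\\\hline
4&&3--22&&2&&2--22\\\hline
5&&2--6, 8, 10--20&7, 9&&&2--20\\\hline
6&&2--4, 6, 8--16, 18&7, 17&&5&2--18\\\hline
\end{tabular}
\end{center}

\noindent The last column is the range of the Main Theorem. All these threefolds have $\chi=2e\neq0$, hence finite fundamental group. This completes the proof. \qed

\medskip\noindent
The tip has $196$ sites with $\chi\ge4$ and $h^{1,2}\ge1$. Together with the rows $7\le b\le12$ of Section \ref{s55}, we have realized $163$ of them. We make no claim here about the remaining sites, about rigid threefolds, or about the region $\chi\le2$.

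\end{document}
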